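\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Ui}{U^{\imath}}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

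\begin{document}

\title[Darboux coordinates for quantum symmetric pairs]{Darboux coordinates for quantum symmetric pairs and cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chekhov and Shapiro found Darboux coordinates for the reflection equation algebra of upper-triangular matrices, which is the coideal subalgebra of the symmetric pair $(\mathfrak{sl}_n,\mathfrak{so}_n)$. We construct such coordinates for every quantum symmetric pair $(\g,\kk)$ of finite type: the coideal subalgebra embeds into a quantum torus of the least possible rank, $\dim\kk$. The embedding becomes an isomorphism of skew fields after a finite extension of the center, so the coordinates are rational functions of the generators and the Casimirs. For split pairs of all types, including the non-simply-laced ones, we construct a quiver such that the coideal subalgebra is Laurent in every cluster and its braid-group automorphisms are chains of mutations. These chains satisfy the braid relations on the coordinates themselves.
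\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Quantum symmetric pairs and the reflection equation algebra}\label{ss:qsp}

Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$, $i\in I$, root lattice $Q$, and invariant form $(\alpha_i,\alpha_j)=d_ia_{ij}$, where $d_i\in\{1,2,3\}$. Let $\rho$ be the half-sum of the positive roots, $w_0$ the longest element of the Weyl group, and $N$ its length. We work over $\Bbbk=\mathbb C(q^{1/2})$ and set $q_i=q^{d_i}$.

The quantum group $U=U_q(\g)$ has generators $E_i$, $F_i$, $K_\mu$ $(\mu\in Q)$ with the conventions of \cite{Ja}. We write $K_i=K_{\alpha_i}$, let $U^-$ be the subalgebra generated by the $F_i$, and replace $E_i$ by
$$
G_i=-q_i^{-1}(q_i-q_i^{-1})^2E_iK_i^{-1}.
$$
Besides $K_\mu K_\nu=K_{\mu+\nu}$ and $K_0=1$, the defining relations then read
\begin{equation}\label{U}
\begin{gathered}
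K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\qquad K_\mu G_i=q^{(\mu,\alpha_i)}G_iK_\mu,\qquad S_{ij}(F)=S_{ij}(G)=0,\\
G_iF_j-q^{(\alpha_i,\alpha_j)}F_jG_i=\delta_{ij}(1-q_i^2)(1-K_i^{-2}).
\end{gathered}
\end{equation}
Here, for $i\ne j$, the Serre element of a family $p=(p_k)$ is
\begin{equation}\label{serre}
S_{ij}(p)=\prod_{m=a_{ij},\,a_{ij}+2,\dots,-a_{ij}}(\LL-q_i^m\RR)\;p_j,
\end{equation}
with $\LL$ and $\RR$ the left and right multiplications by $p_i$. The coproduct is
\begin{equation}\label{coprod}
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad \Delta G_i=G_i\otimes K_i^{-1}+1\otimes G_i,\quad \Delta K_\mu=K_\mu\otimes K_\mu .
\end{equation}

An involution of $\g$ with fixed subalgebra $\kk$ is encoded by its Satake diagram $(X,\tau)$. Here $X\subset I$ is a subdiagram, whose Weyl group has the longest element $w_X$ of length $N_X$, and $\tau$ is a diagram involution acting on $X$ as $-w_X$. Put $\Theta=-w_X\tau$ and let $Q^\Theta$ be the fixed sublattice. Then
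\begin{equation}\label{dimk}
\dim\kk=N+N_X+\rk Q^\Theta .
\end{equation}
Letzter's quantization of $\kk$ is the subalgebra $\Ui\subset U$ generated by $K_\mu$ $(\mu\in Q^\Theta)$, by $G_j$ and $B_j=F_j$ $(j\in X)$, and by
\begin{equation}\label{B}
B_i=F_i+\varsigma_iT_{w_X}(E_{\tau(i)})K_i^{-1}+\kappa_iK_i^{-1},\qquad i\notin X .
\end{equation}
Here $T_{w_X}$ is Lusztig's automorphism, and the scalars $\varsigma_i\neq0$ and $\kappa_i$ are any parameters allowed in \cite[Sec.~5]{Ko}. We use only the following two properties of $\Ui$ (\cite{Le}, \cite[Props.~5.2 and 6.2]{Ko}), in which $p_J=p_{j_1}\cdots p_{j_n}$ for a word $J=(j_1,\dots,j_n)$.
\begin{itemize}
\item[(C1)] $\Delta(\Ui)\subset\Ui\otimes U$.
\item[(C2)] Let the $F_J$ run over a monomial basis of $U^-$, and the $G_{J'}$ over a monomial basis of the algebra generated by $G_j$, $j\in X$. Then the products $K_\mu G_{J'}B_J$, $\mu\in Q^\Theta$, form a basis of $\Ui$.
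\end{itemize}

The pair is \emph{split} if $X=\emptyset$ and $\tau=\mathrm{id}$. In statements about split pairs we always take $B_i=F_i+G_i$. The split pair of type $A_{n-1}$ is $(\mathfrak{sl}_n,\mathfrak{so}_n)$. Its algebra $\Ui$ is generated by the entries of an upper-triangular matrix $\mathbb A$ with constant diagonal subject to the reflection equation \cite{No}, and it quantizes the Poisson space $\mathcal A_n$ of unipotent bilinear forms.

\subsection{Darboux coordinates}

As in \cite{CS}, Darboux coordinates for an algebra are generators of a quantum torus in which the algebra is realized. A monomial change of variables splits such generators into mutually commuting $q$-commuting pairs and central elements, the \emph{Casimirs}.

Chekhov and Shapiro \cite[Thm.~4.1]{CS} obtained Darboux coordinates for $\mathcal A_n$ by writing $\mathbb A=M_1^{\mathrm T}M_2$ in terms of Fock--Goncharov transport matrices of a triangle. Song \cite{So} gave an injective cluster realization of $\Ui$ for the same pair. The quantum group itself, which is the coideal subalgebra of diagonal type, was embedded into a quantum torus by Schrader and Shapiro \cite{SS} in type $A$, and by Ip \cite{Ip} and Goncharov and Shen \cite{GS} in general. The images were described through Weyl group invariants by Shen \cite{Sh} for simply-laced quantum groups, and by Choi \cite{Ch} for the classical limit of $\mathcal A_n$ with $n$ even.

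The question about the other symmetric pairs is raised in \cite{So,LRZ,Ch}. As a step towards it, Lu, Ruan, and Zhang \cite{LRZ} constructed homomorphisms from the universal split algebras to quantum tori. The map they obtain for $\Ui$ goes to a torus of rank $|I|$, which is too small for injectivity when $N>|I|$. Our {\bf first problem} is to find Darboux coordinates for an arbitrary Satake diagram.

\subsection{Braid-group action on the split algebras}\label{ss:KP}

Fix $i\in I$, put $t=q_i$ and $\{n\}=t^n-t^{-n}$, and define polynomials in two commuting variables by $H_k=t^{k/2}\LL-t^{-k/2}\RR$ and
\begin{equation}\label{P}
P_0=1,\quad P_1=\frac{H_1}{\{1\}},\quad P_2=\frac{H_2H_0}{\{1\}\{2\}}+1,\quad
P_3=\frac{H_3\bigl(H_1H_{-1}+\{1\}^2\bigr)}{\{1\}\{2\}\{3\}}+\frac{H_1}{\{1\}} .
\end{equation}
Let $\LL$ and $\RR$ act as the left and right multiplications by $B_i$. Kolb and Pellegrini \cite[Thm.~3.3]{KP} proved that, for a split pair, the formulas
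\begin{equation}\label{KP}
\mathsf T_i(B_i)=B_i,\qquad \mathsf T_i(B_j)=P_{-a_{ij}}(\LL,\RR)\,B_j\quad(j\ne i)
\end{equation}
define automorphisms of $\Ui$ satisfying the braid relations of $\g$; see also \cite{WZ}. Their generators correspond to $-q_i^{-1/2}(q_i-q_i^{-1})^{-1}B_i$, and $\mathsf T_i$ is their $\tau_i$.

For $\g=\mathfrak{sl}_n$, the braid action is realized by mutations classically in \cite[Sec.~5]{CS}, and by quantum quasi-cluster automorphisms in \cite{So}. The {\bf second problem} is to find a quiver and chains of mutations producing \eqref{KP} in every type.

It is conjectured in \cite[Sec.~9]{CS} that the mutations of the $\mathcal A_n$-quiver obey the braid relations on the coordinates, and not only on the entries of $\mathbb A$. This leads to the {\bf third problem}: to determine to what extent the coordinates can be recovered from $\Ui$.

We solve all three problems. The text is arranged in the following way.

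In Sec.~\ref{s:triangle}, we attach to a reduced word of $w_0$ two families of positive Laurent polynomials. They take over the role of the two transport matrices.

In Sec.~\ref{s:embedding}, we embed every algebra $\Ui$ into a quantum torus of rank $\dim\kk$ (Theorem~\ref{th:embedding}).

In Sec.~\ref{s:braid}, we build the quiver of a split pair, prove that $\Ui$ is Laurent in all of its clusters, and realize \eqref{KP} by mutations (Theorem~\ref{th:braid}).

In Sec.~\ref{s:Casimirs}, we show for every pair that $\Ui$ and the Casimirs generate the skew field of the torus (Theorem~\ref{th:birational}). The braid relations for the mutations follow (Corollary~\ref{cor:braid}).

Section~\ref{s:conclusion} lists what remains open.

\section{$q$-Boson algebras for the triangle}\label{s:triangle}

\subsection{Quantum tori}

A lattice $\Lambda$ with a skew-symmetric integer form $\omega$ defines the quantum torus $\T$. It has a basis of \emph{monomials} $Z^u$, $u\in\Lambda$, with $Z^uZ^v=q^{\omega(u,v)/2}Z^{u+v}$. Every subalgebra of $\T$ is a domain of polynomial growth. It is therefore an Ore domain and has a skew field of fractions inside $\Frac\T$.

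\begin{lemma}\label{lem:eigen}
Fix a set of monomials, and let $\T_0$ be the span of the monomials commuting with all of them. A common eigenvector $w\in\Frac\T$ of the conjugations by this set has the form $cZ^u$ with $c\in\Frac\T_0$. In particular, the center of $\Frac\T$ is generated by the central monomials.
\end{lemma}

\begin{proof}
Take nonzero $p,p'\in\T$ with $pw=p'$. The conjugations act diagonally on $\T$, so we may replace $p$ and $p'$ by matching eigencomponents. An eigenvector in $\T$ is an element of $\T_0$ times a monomial, and monomials normalize $\T_0$.
\end{proof}

We repeatedly use the primitivity of the Serre elements (\cite[Sec.~1.4]{Lu}, \cite[Lemma~4.10]{Ja}). It says that, for a fixed sign $\varepsilon$,
\begin{equation}\label{add}
p'_kp_l=q^{\varepsilon(\alpha_k,\alpha_l)}p_lp'_k\ \ (k,l\in\{i,j\})\quad\Longrightarrow\quad S_{ij}(p+p')=S_{ij}(p)+S_{ij}(p').
\end{equation}

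\subsection{Feigin coordinates}

For a reduced word $\bi=(i_1,\dots,i_N)$ of $w_0$, let $\T_\bi$ be the torus with generators $x_k=Z^{\epsilon_k}$ and relations
\begin{equation}\label{feigin}
x_lx_k=q^{(\alpha_{i_k},\alpha_{i_l})}x_kx_l,\qquad k<l .
\end{equation}
This is the Fock--Goncharov torus of a triangle in which the frozen variables of only one side are kept. We grade it by $|x_k|=\alpha_{i_k}$ and put
$$
f_i=\sum_{k:\ i_k=i}x_k .
$$
By Feigin's conjecture, proved by Joseph \cite{Jo} and Berenstein \cite[Lemma~0.4 and Thm.~0.5]{Be}, the assignment $F_i\mapsto f_i$ embeds $U^-$ into $\T_\bi$, and
\begin{equation}\label{birat}
\Frac U^-=\Frac\T_\bi .
\end{equation}
We identify $U^-$ with its image.

Let $\partial_i$ be the skew derivations of $U^-$ with $\partial_if_j=\delta_{ij}$ and $\partial_i(uv)=\partial_i(u)v+q^{(\alpha_i,|u|)}u\,\partial_i(v)$. Ordering the factors by means of \eqref{feigin} gives, for homogeneous $u\in U^-$,
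\begin{equation}\label{taylor}
u=\sum_{n_1\alpha_{i_1}+\dots+n_N\alpha_{i_N}=|u|}\bigl(\partial_{i_N}^{[n_N]}\cdots\partial_{i_1}^{[n_1]}u\bigr)\,x_1^{n_1}\cdots x_N^{n_N},
\end{equation}
where $\partial_i^{[n]}=\partial_i^n\big/\prod_{s=1}^n(1+q_i^2+\dots+q_i^{2s-2})$; cf.\ \cite[(0.7)]{Be}.

Put $\rho_k=s_{i_{k+1}}\cdots s_{i_N}\rho$, so that $\rho_0=-\rho$, $\rho_N=\rho$, and $\rho_k-\rho_{k-1}=m_k\alpha_{i_k}$ with $m_k>0$. Let $\eta$ be a highest vector of the simple module $V(\rho)$. Its lowest vector is $\eta'=F_{i_1}^{(m_1)}\cdots F_{i_N}^{(m_N)}\eta$, where the parentheses denote divided powers. Since the standard pairing of the two halves of $U$ is nondegenerate, there is a unique $D\in U^-$ with $|D|=2\rho$ such that
$$
(\partial_{j_n}\cdots\partial_{j_1}D)\,\eta=E_{j_n}\cdots E_{j_1}\eta'\qquad\text{whenever }\alpha_{j_1}+\dots+\alpha_{j_n}=2\rho .
$$

The expansion \eqref{taylor} of this quantum minor has a single term (cf.\ \cite[Sec.~3]{Be}). Indeed, consider a nonzero term with $n_l=m_l$ for $l<k$. Then $n_k\le m_k$. Also $n_k\ge m_k$, because $F_{i_{k+1}}^{n_{k+1}}\cdots F_{i_N}^{n_N}\eta$ must be a nonzero vector of the Demazure module with lowest weight $\rho_k$. Hence $D$ is a power of $q$ times $x_1^{m_1}\cdots x_N^{m_N}$. It is \emph{central} in $\T_\bi$, since
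$$
\sum_{l>k}m_l\alpha_{i_l}-\sum_{l<k}m_l\alpha_{i_l}=-(\rho_k+\rho_{k-1})
$$
is orthogonal to $\alpha_{i_k}$.

\begin{definition}
We set $g_i=\partial_i(D)D^{-1}\in\T_\bi$, so that $|g_i|=-\alpha_i$. As an element of $\Frac U^-$, it does not depend on $\bi$.
\end{definition}

The next lemma shows that the $f_i$ and $g_i$ represent Kashiwara's $q$-boson algebra \cite{Ka}.

\begin{lemma}\label{lem:boson}
We have
\begin{equation}\label{boson}
g_if_j-q^{(\alpha_i,\alpha_j)}f_jg_i=\delta_{ij}(1-q_i^2),\qquad S_{ij}(g)=0,\qquad g_{i_1}=x_1^{-1}.
\end{equation}
The coefficients of the Laurent polynomials $g_i$ belong to $\mathbb Z_{\ge0}[q^{\pm1/2}]$.
\end{lemma}

\begin{proof}
Apply $\partial_i$ to $Du=uD$ and use $(\alpha_i,2\rho)=2d_i$. For homogeneous $u\in U^-$ we obtain
\begin{equation}\label{inner}
g_iu-q^{(\alpha_i,|u|)}ug_i=(1-q_i^2)\,\partial_iu ,
\end{equation}
which contains the first relation.

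Next, suppose that $s\in\T_\bi$ has degree $-\gamma\ne0$ and that $sf_k=q^{(\gamma,\alpha_k)}f_ks$ for all $k$. Then $s=0$. Otherwise, by \eqref{birat}, conjugation by $s$ would be the automorphism $u\mapsto q^{(\gamma,|u|)}u$, which does not fix $s$.

This applies to $s=g_{i_1}-x_1^{-1}$, since by \eqref{feigin} the element $x_1^{-1}$ also satisfies the first relation. It applies to $s=S_{ij}(g)$ as well. Indeed, for a homogeneous noncommutative polynomial $R$ of weight $\gamma$, the first relation gives
$$
R(g)f_k-q^{(\gamma,\alpha_k)}f_kR(g)=(1-q_k^2)\,(r_kR)(g).
$$
Here $r_k$ is Lusztig's derivation of the free algebra \cite[1.2.13]{Lu}, and it annihilates the Serre elements because they are primitive.

By \eqref{taylor}, each coefficient of $g_i$ is a power of $q^{1/2}$ times the scalar by which an element $E_{i_N}^{(n_N)}\cdots E_{i_1}^{(n_1)}E_iF_{i_1}^{(m_1)}\cdots F_{i_N}^{(m_N)}$ acts on $\eta$. By the theorem of Kang and Kashiwara \cite{KK}, the integral form of $V(\rho)$ is the Grothendieck group of graded projective modules over cyclotomic quiver Hecke algebras. The divided powers act there by functors, and $\eta$ is the class of the ground field. The scalar is therefore the graded dimension of a vector space.
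\end{proof}

\section{Darboux coordinates for the coideal subalgebras}\label{s:embedding}

\subsection{Gluing two triangles}

Choose reduced words $\bi$ of $w_0$ and $\bj$ of $w_X$. We apply Sec.~\ref{s:triangle} also to the subdiagram $X$ and mark the resulting elements of $\T_\bj$ by bars: $\bar x_l$, $\bar f_j$, $\bar g_j$, $\bar D$. For $i\notin X$ we put $\bar f_i=\bar g_i=0$.

\begin{definition}
Let $\widehat\T$ be the quantum torus generated by $\T_\bi$, $\T_\bj$, and the group of the $K_\mu$, $\mu\in Q$, with the relations
\begin{equation}\label{glue}
vu=q^{(|u|,|v|)}uv,\qquad K_\mu u=q^{-(\mu,|u|)}uK_\mu,\qquad K_\mu v=q^{(\mu,|v|)}vK_\mu
\end{equation}
for homogeneous $u\in\T_\bi$ and $v\in\T_\bj$. Let $\T\subset\widehat\T$ be the subtorus in which $\mu$ is restricted to $Q^\Theta$, and let $\F=\Frac\T$.
\end{definition}

By \eqref{dimk}, the rank of $\T$ is $\dim\kk$.

Define a linear function $\chi$ on $Q$ by $\chi(\alpha_j)=0$ for $j\in X$ and $\chi(\alpha_i)=1$ for $i\notin X$. Let $U^{\le}\subset U$ be generated by all $F_i$, $G_i$ and by the $K_\mu$ with $\chi(\mu)\le0$. The next lemma combines two known ideas. One is the projection of $U^\le$ used by Kolb and Yakimov \cite{KY}. The other is the two-triangle formula of \cite{SS,Ip}, which corresponds to $X=I$.

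\begin{lemma}\label{lem:hom}
Put $p_i=K_i^{-1}\bar g_iK_i^{-1}$. There is a homomorphism $\phi:U^{\le}\to\widehat\T$ with
\begin{equation}\label{phi}
\phi(F_i)=f_i+p_i,\qquad \phi(G_i)=g_i+\bar f_i,\qquad
\phi(K_\mu)=\begin{cases}K_\mu,&\chi(\mu)=0,\\0,&\chi(\mu)<0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The relations \eqref{U} reduce any element of $U^\le$ to a combination of products $F_JG_{J'}K_\mu$ with $\chi(\mu)\le0$. By the triangular decomposition of $U$, they are therefore defining relations for $U^\le$. The relations involving $K_\mu$ follow from \eqref{glue}.

With $c=(\alpha_i,\alpha_j)$, formulas \eqref{glue} give
\begin{equation}\label{four}
p_if_j=q^cf_jp_i,\quad \bar f_ig_j=q^{-c}g_j\bar f_i,\quad \bar f_if_j=q^cf_j\bar f_i,\quad g_ip_j=q^cp_jg_i .
\end{equation}
The families $f$, $g$, $\bar f$, $\bar g$ satisfy the Serre relations. So does $p$, because moving the factors $K$ to the right multiplies all terms of $S_{ij}(p)$ by the same scalar. By \eqref{add} and the first two equalities in \eqref{four}, the families $\phi(F)$ and $\phi(G)$ satisfy them too.

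Finally, for $i,j\in X$,
$$
\bar f_ip_j-q^cp_j\bar f_i=-K_j^{-1}\bigl(\bar g_j\bar f_i-q^c\bar f_i\bar g_j\bigr)K_j^{-1}=-\delta_{ij}(1-q_i^2)K_i^{-2},
$$
and the left side vanishes for all other $i,j$. Together with \eqref{boson} and the last two equalities in \eqref{four}, this yields
\[
\phi(G_i)\phi(F_j)-q^c\phi(F_j)\phi(G_i)=\delta_{ij}(1-q_i^2)\bigl(1-\phi(K_i^{-2})\bigr).\qedhere
\]
\end{proof}

\subsection{Representing $\Ui$}

Here is the first main result.

\begin{theorem}\label{th:embedding}
For every Satake diagram of finite type and all allowed parameters, $\Ui\subset U^\le$, and $\phi$ embeds $\Ui$ into the quantum torus $\T$ of rank $\dim\kk$. For a split pair we have $\T=\T_\bi$ and
$$
\phi(B_i)=f_i+g_i,
$$
which is a Laurent polynomial with coefficients in $\mathbb Z_{\ge0}[q^{\pm1/2}]$.
\end{theorem}

\begin{proof}
Since $\chi\circ\Theta=-\chi$, the function $\chi$ vanishes on $Q^\Theta$. For $i\notin X$, the element $T_{w_X}(E_{\tau(i)})$ is a polynomial in the $E_k$ whose weight is the positive root $-\Theta\alpha_i$. Hence
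\begin{equation}\label{Bform}
B_i=F_i+R_i(G)\,K_{-\alpha_i-\Theta\alpha_i}+\kappa_iK_i^{-1},
\end{equation}
where $R_i$ is a noncommutative polynomial whose degree is the height of that root. The vectors $\alpha_i+\Theta\alpha_i$, as well as $\alpha_j$ for $j\in X$, lie in $Q^\Theta$, and $\phi$ annihilates the last term in \eqref{Bform}. Thus $\Ui\subset U^\le$ and $\phi(\Ui)\subset\T$.

Fix an integer $M$ greater than the heights of all roots, and grade $\T$ by
\begin{equation}\label{deg}
\deg x_k=M,\qquad \deg\bar x_l=1,\qquad \deg K_\mu=0 .
\end{equation}
The nonzero elements among $f_i$, $g_i$, $\bar f_i$, $p_i$ are homogeneous of degrees $M$, $-M$, $1$, $-1$. In particular, $\deg\phi(G_k)\le1$ for all $k$, and so $\deg\phi(R_i(G))<M$. The top homogeneous component of $\phi(B_i)$ is therefore $f_i$ for every $i\in I$, and that of $\phi(G_j)$ is $\bar f_j$ for $j\in X$.

It follows that the images of the basis elements in (C2) have the top components
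\begin{equation}\label{top}
K_\mu\,\bar f_{J'}\,f_J .
\end{equation}
These are linearly independent, because $\T=\Bbbk[Q^\Theta]\otimes\T_\bj\otimes\T_\bi$ as a vector space and both Feigin maps are injective. So $\phi$ is injective on $\Ui$. For a split pair $Q^\Theta=0$, and positivity follows from Lemma~\ref{lem:boson}.
\end{proof}

From now on we identify $\Ui$ with its image in $\T$.

\begin{example}\label{ex:split}
For $(\mathfrak{sl}_3,\mathfrak{so}_3)$ and $\bi=(1,2,1)$, we obtain three-term expressions like those for the geodesic functions of $\mathcal A_3$:
$$
B_1=x_1+x_3+x_1^{-1},\qquad B_2=x_2+Z^{\epsilon_1-\epsilon_2-\epsilon_3}+x_2^{-1}.
$$
For $(\mathfrak{sp}_4,\mathfrak{gl}_2)$, with $\alpha_1$ short and $\bi=(1,2,1,2)$, we have $B_1=x_1+x_3+x_1^{-1}$ and
$$
B_2=x_2+x_4+Z^{2\epsilon_1-2\epsilon_3-\epsilon_4}+Z^{2\epsilon_1-\epsilon_2-2\epsilon_3}+(q+q^{-1})Z^{\epsilon_1-\epsilon_2-\epsilon_3}+x_2^{-1}.
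$$
\end{example}

\begin{example}
For $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$, the set $X$ consists of the odd nodes, and the second triangle has one variable $\bar x_j$ for each of them. For odd $j$ we get $G_j=g_j+\bar x_j$ and $F_j=f_j+K_j^{-1}\bar x_j^{-1}K_j^{-1}$. The number of coordinates is $n(2n-1)+n+n=\dim\mathfrak{sp}_{2n}$.
\end{example}

\section{The quiver for a split pair and the braid-group action}\label{s:braid}

In this section the pair is split, and $\g$ is simple of rank at least two. Thus $\F=\Frac U^-$ and $B_i=f_i+g_i$.

\subsection{Seeds and mutations}

We use the quantum mutations of Fock and Goncharov \cite{FG2} in the following form. A \emph{seed} consists of a quantum torus $(Z^u)_{u\in\Lambda}$ with skew field $\F$, called its \emph{chart}, of linearly independent vectors $v_k\in\Lambda$, and of positive integer multipliers $e_k$ such that
$$
\langle u,k\rangle:=\omega(u,v_k)/2e_k\in\mathbb Z\qquad\text{for all }u\in\Lambda .
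$$
The indices $k$ are the vertices of a valued quiver with exchange matrix $\langle v_l,k\rangle$, and the $Z_k=Z^{v_k}$ are the cluster variables. Seeds with the same monomials, cluster variables, and multipliers are identified.

With $n=\langle u,k\rangle$, define an automorphism $\mu_k$ of $\F$ by
\begin{equation}\label{mut}
\mu_k(Z^u)=\begin{cases}Z^u\prod_{s=1}^{-n}\bigl(1+q^{(2s-1)e_k}Z_k\bigr),&n\le0,\\[3pt]
Z^u\prod_{s=1}^{n}\bigl(1+q^{(1-2s)e_k}Z_k\bigr)^{-1},&n\ge0.\end{cases}
\end{equation}
In particular, $\mu_k(Z^u)=Z^u+Z^{u+v_k}$ if $n=-1$. The \emph{mutated seed} has the monomials $\mu_k(Z^u)$, the same multipliers, and the vectors
$$
v'_k=-v_k,\qquad v'_l=v_l+[\langle v_l,k\rangle]_+v_k\quad(l\ne k),
$$
where $[n]_+=\max(n,0)$. Mutation is an involution on seeds. We need three of its properties.

\smallskip
(M1) \emph{A Laurent polynomial lies in the mutated chart if and only if each of its parts supported on a coset of $\mathbb Zv_k$ does. A monomial $Z^u$ lies there if and only if $\langle u,k\rangle\ge0$.} This is immediate from \eqref{mut}.

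\smallskip
(M2) \emph{The valuation $\nu_l$ of $\F$ given by $\nu_l(\sum c_uZ^u)=\min\{\langle u,l\rangle: c_u\ne0\}$ does not change under mutation at $k\neq l$.} Indeed, \eqref{mut} gives
$$
\nu_l(\mu_kZ^u)=\langle u,l\rangle+\langle u,k\rangle[-\langle v_k,l\rangle]_+=\omega(u,v'_l)/2e_l .
$$
No cancellation occurs in sums. If $\nu_l(Z_k)\ne0$, the initial forms of the $\mu_kZ^u$ are distinct monomials, and if $\nu_l(Z_k)=0$, then $\mu_k$ preserves $\nu_l$.

\smallskip
(M3) \emph{An element lying in a chart and in all adjacent charts lies in every chart obtained by a chain of mutations.} This is the theorem of Berenstein and Zelevinsky \cite[Thm.~5.1]{BZ}. To pass to their setting, add basis vectors $u_l$ to $\Lambda$ and extend $\omega$ with rational values so that $\langle u_l,k\rangle=\delta_{kl}$. This is possible because the $v_k$ are independent. After a root of $q$ is adjoined, $\omega$ and the columns $-v_k$ form a compatible pair, and each enlarged chart meets $\F$ in the original one.

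\subsection{The quiver}

For a reduced word $\bi$ of $w_0$, let $k^+$ be the next position after $k$ that carries the letter $i_k$. The \emph{Feigin seed} of $\bi$ has the chart $\T_\bi$. It has a vertex $k$, with $v_k=\epsilon_{k^+}-\epsilon_k$ and $e_k=d_{i_k}$, whenever $k^+$ exists. By \eqref{feigin},
\begin{equation}\label{pair}
\langle\epsilon_k,k\rangle=\langle\epsilon_{k^+},k\rangle=-1,\qquad \langle\epsilon_l,k\rangle=-a_{i_ki_l}\ge0\quad(k<l<k^+),
\end{equation}
and $\langle\epsilon_l,k\rangle=0$ for the remaining $l$. We call these $N-|I|$ vertices \emph{inner}. The same word is used for the seeds and charts obtained by mutating at them.

A braid move of $\bi$ is realized by a chain of mutations at inner vertices that preserves the sums $f_i$. This is due to Fock and Goncharov \cite{FG} classically, and to Ip \cite{Ip} and Goncharov and Shen \cite{GS} in the quantum case. In those papers our $x_k$ appear as the partial products of the variables along a level of the quiver. In the present notation the result reads as follows.

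\smallskip
(M4) \emph{The Feigin seeds in $\F$ of any two reduced words of $w_0$ are connected by mutations, up to renumbering of the vertices.}

\begin{lemma}\label{lem:innerLaurent}
All $f_j$ and $g_j$ lie in every inner chart.
\end{lemma}

\begin{proof}
In a Feigin seed $x_k+x_{k^+}=\mu_k(x_k)$, and by \eqref{pair} and (M1) all other $x_l$ lie in the chart mutated at $k$. By (M3), every inner chart contains $U^-$. A central monomial is fixed by all mutations, so these charts also contain $g_j=\partial_j(D)D^{-1}$.
\end{proof}

\begin{lemma}\label{lem:adapted}
For each $i\in I$ there is an inner seed with monomials $x=Z^\bx$, $y=Z^\by$ and a vertex $i^\circ$ of multiplier $d_i$ such that
\begin{equation}\label{adapted}
f_i=x+y,\quad g_i=x^{-1},\quad v_{i^\circ}=\by-\bx,\quad \omega(\by,\bx)=2d_i,\quad \omega(\Lambda,\bx)\subset d_i\mathbb Z .
\end{equation}
\end{lemma}

\begin{proof}
By (M4) we may start from a word with $i_1=i$. Put $x=x_1$; then $g_i=x^{-1}$ by \eqref{boson}. Since $\g$ is simple of rank at least two, the letter $i$ occurs $s\ge2$ times. We have $f_i=Z^{u_1}+\dots+Z^{u_s}$, where $u_1=\bx$, $\omega(u_m,u_l)=2d_i$ for $l<m$, and each difference $u_{l+1}-u_l$ is a vector of the seed with multiplier $d_i$.

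If $s>2$, mutate at $u_3-u_2$. Then $Z^{u_2}+Z^{u_3}$ is the new monomial with exponent $u_2$, and the other terms of $f_i$ do not change. The vector $u_2-u_1$ is kept, and $u_4-u_3$, if present, becomes $u_4-u_2$. We are in the same situation with $s-1$ terms, and we continue until two terms remain.
\end{proof}

To the seed of Lemma~\ref{lem:adapted} we add one more vertex $i^\bullet$, with
$$
v_{i^\bullet}=-\bx-\by,\qquad e_{i^\bullet}=d_i .
$$
The integrality condition holds because $v_{i^\bullet}=-v_{i^\circ}-2\bx$. The vertices $i^\circ$ and $i^\bullet$ are joined by a double arrow, as $\langle v_{i^\bullet},i^\circ\rangle=2$.

\begin{definition}\label{def:quiver}
Fix a word $\bi$. For each $i$, fix a chain $\gamma_i$ of inner mutations leading from its Feigin seed to a seed \eqref{adapted}. Add the vertex $i^\bullet$ there and carry it back along $\gamma_i^{-1}$. Let $\bs$ be the Feigin seed of $\bi$ supplemented by all the vertices $i^\bullet$, and put $\bs_i=\gamma_i(\bs)$.
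\end{definition}

The seed $\bs$ has $N=\dim\kk$ vertices, none of them frozen. Its vectors are linearly independent. Indeed, inner mutations preserve the $Q$-grading, in which the inner variables have degree zero and $Z_{i^\bullet}$ has degree $-2\alpha_i$.

\begin{example}
For $\mathfrak{sl}_3$ and $\bi=(1,2,1)$ the three vectors are $\epsilon_3-\epsilon_1$, $-\epsilon_1-\epsilon_3$, and $\epsilon_1-2\epsilon_2-\epsilon_3$. They form an oriented triangle with double arrows, which is the $\mathcal A_3$-quiver of \cite{CS}.
\end{example}

\subsection{Mutations producing the braid-group generators}

Fix $i$ and work in the seed $\bs_i$. Write $t=q_i$, $d=d_i$, and
$$
B=B_i=x+y+x^{-1},\qquad yx=t^2xy .
$$
This is the geodesic function of an annulus, where the Dehn twist is a single flip \cite{Kas}. The strategy of shortening $B_i$, flipping once, and returning is the one used for $\mathcal A_n$ in \cite[Sec.~5.2]{CS}.

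The transvection $\lambda(u)=u-d^{-1}\omega(u,\bx)\,\bx$ is an isometry of $\Lambda$, so the formula
$$
\beta_i(Z^u)=\mu_{i^\circ}\bigl(Z^{\lambda(u)}\bigr)
$$
defines an automorphism of $\F$. Since $\lambda(\by)=\by-2\bx$, we find from \eqref{mut} that
\begin{equation}\label{betaxy}
\beta_i(x)=x+y,\qquad \beta_i(y)=x^{-1}yx^{-1}(1+yx^{-1})^{-1}=x^{-1}-(x+y)^{-1}.
\end{equation}
Hence $\beta_i(B)=B$. With primes referring to the mutation at $i^\circ$, we also have
\begin{equation}\label{swap}
\lambda(v_{i^\circ})=\by-3\bx=v'_{i^\bullet},\qquad \lambda(v_{i^\bullet})=\bx-\by=v'_{i^\circ}.
\end{equation}

Let $\T_0$ be the span of the monomials commuting with $x$ and $y$. For $a\ge0$, let $\V_a$ be the span of the elements $cZ^u$ with $c\in\Frac\T_0$ and
\begin{equation}\label{level}
\omega(u,\bx)=-ad,\qquad \omega(u,\by)=md,\qquad m\in\{-a,-a+2,\dots,a\}.
\end{equation}

\begin{lemma}\label{lem:level}
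If $j\ne i$ and $a=-a_{ij}$, then $f_j\in\V_a$ and $g_j\in\beta_i(\V_a)$.
\end{lemma}

\begin{proof}
By \eqref{betaxy}, $\beta_i^{-1}(f_i)=x$ and $\beta_i^{-1}(g_i)=x^{-1}+y$. Let $w=f_j$ and $\varepsilon=1$, or else $w=\beta_i^{-1}(g_j)$ and $\varepsilon=-1$. In both cases \eqref{boson} gives $wx=t^{-a}xw$, and the pair $(x^\varepsilon+y,\,w)$ satisfies the Serre relation. By \eqref{add}, applied to the pairs $(x^\varepsilon,0)$ and $(y,w)$, the pair $(y,w)$ satisfies it too.

In view of \eqref{serre}, this means that $w$ is a sum of eigenvectors of the conjugation by $y$, with the eigenvalues $t^m$, $m=-a,-a+2,\dots,a$. The conjugations by $x$ and $y$ commute, so each summand $w'$ again satisfies $w'x=t^{-a}xw'$. It remains to apply Lemma~\ref{lem:eigen}.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\LL$ and $\RR$ be the left and right multiplications by $B$, and let $a\le3$. Then $\beta_i(w)=P_a(\LL,\RR)\,w$ for all $w\in\V_a+\beta_i(\V_a)$.
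\end{lemma}

\begin{proof}
Since $\beta_i$ commutes with $\LL$ and $\RR$, we may assume that $w\in\V_a$. Since $\Frac\T_0$ is fixed by $\beta_i$ and commutes with $B$, we may assume that $w=Z^u$. Both sides then have the form $R\,w$, where $R$ is a rational expression in $x,y$ depending only on the numbers $a$ and $m$ in \eqref{level}.

It therefore suffices to check the identity in the auxiliary torus of rank two generated by
$$
w_+=Z^{-(\bx+\by)/2},\qquad w_-=Z^{(\bx-\by)/2}=t^{-1/2}xw_+ ,
$$
with $\beta_i$ given by the same formula and with $w$ a product of $a$ factors $w_\pm$. From $w_\pm x=t^{-1}xw_\pm$ and $w_\pm y=t^{\pm1}yw_\pm$ we compute
\begin{gather*}
P_1(\LL,\RR)\,w_+=w_-=\beta_i(w_+),\qquad P_1(\LL,\RR)\,w_-=t^{-1/2}(x+y)w_-=\beta_i(w_-),\\
P_1(\RR,\LL)\,w_-=t^{1/2}x^{-1}w_-=w_+ .
\end{gather*}
This settles the case $a=1$. It also shows that $\Sigma(\LL,\RR)=P_1(\LL,\RR)P_1(\RR,\LL)-1$ annihilates both $w_+$ and $w_-$.

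Now let $w=w_1\cdots w_a$ with $w_s\in\{w_+,w_-\}$. Consider the linear map on the commutative ring $\Bbbk[b_0,\dots,b_a]$ given by
$$
b_0^{n_0}\cdots b_a^{n_a}\mapsto B^{n_0}w_1B^{n_1}\cdots w_aB^{n_a}.
$$
It annihilates the ideal $\mathcal J$ generated by the $\Sigma(b_{s-1},b_s)$. It sends $\Pi=\prod_sP_1(b_{s-1},b_s)$ to $\beta_i(w)$ and $P_a(b_0,b_a)$ to $P_a(\LL,\RR)w$. So we must show that $\Pi-P_a(b_0,b_a)\in\mathcal J$.

The quotient by $\mathcal J$ is free of rank $2^a$ over $\Bbbk[b_a]$. Over the field $\Bbbk(\zeta)$, with $b_a=\zeta+\zeta^{-1}$, the ideal has $2^a$ distinct zeros:
$$
b_s=\zeta_s+\zeta_s^{-1},\qquad \zeta_a=\zeta,\qquad \zeta_{s-1}=t^{\varepsilon_s}\zeta_s,\qquad \varepsilon_s=\pm1 .
$$
Hence a polynomial vanishing at all of them belongs to $\mathcal J$.

At such a zero $P_1(b_{s-1},b_s)=t^{1/2}\zeta_s^{\varepsilon_s}$. Putting $n=\sum\varepsilon_s$ and $z=t^{n/2}\zeta$, we get
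$$
\Pi=t^{n^2/2}\zeta^n=z^n,\qquad H_k(b_0,b_a)=\bigl\{\tfrac{k+n}2\bigr\}z+\bigl\{\tfrac{k-n}2\bigr\}z^{-1}.
$$
By the symmetry $(n,z)\mapsto(-n,z^{-1})$, it remains to verify $P_a=z^n$ for $n\ge0$.

For $a=2$, the product $H_2H_0$ equals $0$ if $n=0$, and $\{1\}\{2\}(z^2-1)$ if $n=2$. For $a=3$ and $n=1$, we have $H_1=\{1\}z$ and $H_1H_{-1}+\{1\}^2=0$. For $a=n=3$,
$$
H_3=\{3\}z,\quad H_1=\{2\}z-\{1\}z^{-1},\quad H_1H_{-1}+\{1\}^2=\{1\}\{2\}(z^2+z^{-2})-\{2\}^2 .
$$
In each case \eqref{P} gives $P_a=z^n$.
\end{proof}

The last lemma describes how the rest of the quiver is attached to the double arrow.

\begin{lemma}\label{lem:attached}
In the seed $\bs_i$, every vertex $l\ne i^\circ,i^\bullet$ satisfies $\langle\bx,l\rangle=0$ and $\langle\by,l\rangle\ge0$.
\end{lemma}

\begin{proof}
By \eqref{adapted}, the claim is equivalent to the two inequalities $\nu_l(f_i)\ge0$ and $\nu_l(g_i)\ge0$. For an inner vertex they follow from Lemma~\ref{lem:innerLaurent} and (M1), because $\by-\bx\notin\mathbb Zv_l$.

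Let $l=j^\bullet$ with $j\ne i$. By (M2) we may compute $\nu_l$ in the seed $\bs_j$. Let $\V_a$ now be the space attached to $j$, with $a=-a_{ji}$. On its spanning elements \eqref{level}, the valuations $\nu_{j^\bullet}$ and $\nu_{j^\circ}$ take the nonnegative values $(a-m)/2$ and $(a+m)/2$. Moreover, $\nu_{j^\bullet}\circ\beta_j=\nu_{j^\circ}$ by \eqref{swap} and (M2). So $\nu_{j^\bullet}$ is nonnegative on $\V_a$ and on $\beta_j(\V_a)$. By Lemma~\ref{lem:level}, these spaces contain $f_i$ and $g_i$, respectively.
\end{proof}

We arrive at the second main result.

\begin{theorem}\label{th:braid}
Let $\g$ be simple of rank at least two, and let the pair be split.
\begin{enumerate}
\item The automorphism $\beta_i$ is a cluster transformation preserving the quiver. Namely, it maps $\bs$ to the seed obtained by performing the chain $\gamma_i$, mutating at $i^\circ$, interchanging the labels $i^\circ$ and $i^\bullet$, and performing $\gamma_i^{-1}$.
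\item The restriction of $\beta_i$ to $\Ui$ is the braid-group automorphism $\mathsf T_i$ of \eqref{KP}.
\item Every element of $\Ui$ is a Laurent polynomial in every chart obtained from $\bs$ by mutations.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $l\ne i^\circ,i^\bullet$, Lemma~\ref{lem:attached} gives $\omega(v_l,\bx)=0$ and $\langle v_l,i^\circ\rangle\le0$. Hence $\lambda(v_l)=v_l=v'_l$. Together with \eqref{swap}, this says that $\beta_i$ maps $\bs_i$ to its mutation at $i^\circ$ with the two labels interchanged. An automorphism of $\F$ carries a chain of mutations to the same chain, and the statement about $\bs$ follows.

(2) We have seen that $\beta_i(B_i)=B_i$. For $j\neq i$, apply Lemmas~\ref{lem:level} and~\ref{lem:poly} to $B_j=f_j+g_j$.

(3) By Lemma~\ref{lem:innerLaurent}, $\Ui$ lies in all inner charts. By the proof of (1), $\beta_i$ maps the chart obtained from $\bs_i$ by mutation at $i^\bullet$ onto the chart of $\bs_i$. Since $\beta_i(\Ui)=\Ui$, the former chart contains $\Ui$.

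Now apply (M3) to $\bs_i$ with only the inner vertices and $i^\bullet$ retained. We conclude that $\Ui$ lies in the chart obtained from $\bs$ by mutation at $i^\bullet$. This holds for every $i$, so $\Ui$ lies in all $N$ charts adjacent to $\bs$. A second application of (M3) completes the proof.
\end{proof}

\section{Casimirs}\label{s:Casimirs}

We return to an arbitrary Satake diagram. Let $\K_0=\Frac\Ui\subset\F$, and let $\ZZ_0$ and $\ZZ$ be the centers of $\K_0$ and $\F$. By Lemma~\ref{lem:eigen}, the field $\ZZ$ is generated by finitely many central monomials, the Casimirs of $\T$.

\subsection{Comparing the two centers}

The grading \eqref{deg} defines a degree function on $\F$: for $u,v\in\T$, we let $\deg u$ be the top degree and put $\deg(u^{-1}v)=\deg v-\deg u$. We also fix a total order on the lattice of $\T$ that is compatible with addition and refines the degree. The leading term of a Laurent polynomial then extends multiplicatively to $\F^\times$.

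\begin{lemma}\label{lem:center}
We have $\ZZ_0\subset\ZZ$, and this field extension is finite.
\end{lemma}

\begin{proof}
Consider the elements $r\in\F^\times$ such that $\deg(r-r_0)<\deg r$ for some $r_0\in\K_0$. They form a multiplicative group $\Gamma$. The products \eqref{top} span a graded subalgebra $\mathcal R$, all of whose nonzero homogeneous elements lie in $\Gamma$. By \eqref{birat}, $\Frac\mathcal R=\F$. So for a nonzero homogeneous $p\in\T$ there is a nonzero $u\in\mathcal R$ with $up\in\mathcal R$, and $u$ can be taken homogeneous. Thus $p\in\Gamma$. It follows that $\Gamma$ contains all nonzero elements of $\T$, whence $\Gamma=\F^\times$.

By iteration, for any $r\in\F$ we can make $\deg(r-r_0)$ arbitrarily negative with $r_0\in\K_0$. If $z\in\ZZ_0$, then $[z,r]=[z,r-r_0]$, and therefore $[z,r]=0$. So $\ZZ_0\subset\ZZ$.

For finiteness we use a growth argument going back to Borho and Kraft \cite{BK}. Put $n=\dim\kk$. Since $\Gamma=\F^\times$, the leading exponents of elements of $\Ui$ generate the whole lattice. Choose $b_1,\dots,b_n\in\Ui$ with linearly independent leading exponents. The ordered monomials in them are linearly independent.

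Let $C$ be a central monomial. If its powers were linearly independent over $\K_0$, the $m^{n+1}$ elements $b_1^{k_1}\cdots b_n^{k_n}C^{k_0}$ with $0\le k_s<m$ would be linearly independent over $\Bbbk$. But they lie in a subspace of $\T$ of dimension $O(m^n)$. Hence $C$ is a root of a monic polynomial over $\K_0$. The one of least degree is invariant under conjugation by $\K_0^\times$, so its coefficients lie in $\ZZ_0$.
\end{proof}

\begin{remark}
The elements $b_1,\dots,b_n$ show that $\Ui$ has Gelfand--Kirillov dimension $\dim\kk$. It therefore does not embed into a quantum torus of smaller rank.
\end{remark}

We need one explicit Casimir. Let $2\rho_X$ be the sum of the positive roots of $X$, and set
\begin{equation}\label{C}
C=D\,\bar D\,K_{2\rho_X}\in\T .
\end{equation}
By \eqref{glue}, the product $\bar DK_{2\rho_X}$ commutes with $\T_\bi$. The product $DK_{2\rho_X}$ commutes with $\T_\bj$, because $(\rho-\rho_X,\alpha_j)=0$ for $j\in X$. Finally, $K_\mu C=q^{-2(\mu,\rho-\rho_X)}CK_\mu=CK_\mu$ for $\mu\in Q^\Theta$, because $\Theta(\rho-\rho_X)=-(\rho-\rho_X)$. Thus $C$ is central.

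In an algebraic equation $\sum z_kC^k=0$ over $\ZZ_0$, two nonzero terms must have the same leading exponent. Taking the ratio of their coefficients, we obtain an element
\begin{equation}\label{z}
z\in\ZZ_0\quad\text{whose leading term is proportional to } C^m,\quad m\ne0 .
\end{equation}

\subsection{An exchange relation}

We shall recover the $f_i$ from an eigenvector of a matrix with entries in $\K_0$. The eigenvector comes from the familiar Borel--Weil realization of $V(\rho)$ inside $U^-$.

Define automorphisms $\sigma$ and $\sigma_\xi$ of $\widehat\T$, where $\xi$ is a weight, by
\begin{align*}
\sigma(u)&=q^{-(\rho,|u|)}u,&\sigma(v)&=q^{(\rho,|v|)}v,&\sigma(K_\mu)&=q^{-(\rho,\mu)}K_\mu,\\
\sigma_\xi(u)&=q^{(\xi,|u|)}u,&\sigma_\xi(v)&=q^{(\xi,|v|)}v,&\sigma_\xi(K_\mu)&=q^{-(\xi,\mu)}K_\mu
\end{align*}
for homogeneous $u\in\T_\bi$ and $v\in\T_\bj$. By \eqref{C},
\begin{equation}\label{sigmaC}
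\sigma(C)=q^{-2(\rho,\rho)}C,\qquad \sigma_\xi(C)=q^{2(\xi,\rho)}C .
\end{equation}

Adjoin to $\Frac\widehat\T$ a skew variable $Y$ with $Yr=\sigma(r)Y$. For homogeneous $u\in\T_\bi$, assign to $\psi=Yu$ the weight $\xi=\rho-|u|$. By \eqref{glue},
\begin{equation}\label{psi}
\psi K_\mu=q^{-(\mu,\xi)}K_\mu\psi,\qquad \psi\bar f_i=q^{(\alpha_i,\xi)}\bar f_i\psi,\qquad \psi p_i=q^{(\alpha_i,\xi)}p_i\psi .
\end{equation}
Put
\begin{equation}\label{action}
\psi\cdot K_\mu=q^{-(\mu,\xi)}\psi,\quad \psi\cdot F_i=\psi f_i-q^{(\alpha_i,\xi)}f_i\psi,\quad \psi\cdot G_i=\psi g_i-q^{(\alpha_i,\xi)}g_i\psi .
\end{equation}

\begin{lemma}\label{lem:exchange}
Formulas \eqref{action} define a right action of $U$ on $Y\T_\bi$. The submodule $V$ generated by $Y$ contains all $f_iY$. It is finite-dimensional and has the same weights $\xi$, with multiplicities, as $V(\rho)$. For $\psi\in V$ and $b\in U^\le$ with $\Delta b=\sum b_{(1)}\otimes b_{(2)}$,
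\begin{equation}\label{exchange}
\psi\,\phi(b)=\sum\phi(b_{(1)})\,(\psi\cdot b_{(2)}).
\end{equation}
\end{lemma}

\begin{proof}
The operators $F_i$ and $G_i$ shift $\xi$ by $-\alpha_i$ and $\alpha_i$, which gives their relations with $K_\mu$. The two families of operators $\psi\mapsto\psi f_i$ and $\psi\mapsto-q^{(\alpha_i,\xi)}f_i\psi$ each satisfy the Serre relations, and they $q$-commute as required in \eqref{add}. So their sums satisfy the Serre relations, and the same argument applies to the $G_i$.

Put $c=(\alpha_i,\alpha_j)$ and $\theta=g_if_j-q^cf_jg_i=\delta_{ij}(1-q_i^2)$. The terms $g_i\psi f_j$ and $f_j\psi g_i$ cancel in
$$
(\psi\cdot G_i)\cdot F_j-q^c(\psi\cdot F_j)\cdot G_i=\psi\theta-q^{(\alpha_i+\alpha_j,\xi)}\theta\psi=\theta\;\psi\cdot(1-K_i^{-2}).
$$
Thus all relations \eqref{U} hold.

Next, $Y\cdot G_i=0$, $Y\cdot F_i=(q_i^{-1}-q_i)f_iY$, and $Y\cdot F_i^2=0$. Turn $V$ into a left module by the anti-automorphism of $U$ that fixes $E_i$, $F_i$ and inverts $K_\mu$. Then $Y$ is a highest vector of weight $\rho$ annihilated by all $F_i^2$, so $V\cong V(\rho)$ \cite[Ch.~5]{Ja}.

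By \eqref{coprod}, $\Delta(U^\le)\subset U^\le\otimes U$, and the elements $b$ satisfying \eqref{exchange} for all $\psi$ form a subalgebra. It contains the generators of $U^\le$ by \eqref{phi}, \eqref{psi}, and \eqref{action}.
\end{proof}

Choose a basis $\psi_0,\psi_1,\dots$ of $V$ consisting of vectors of weights $\xi_0=-\rho,\xi_1,\dots$, and arrange it in a column $\Psi$. Define matrices by $\psi_s\cdot u=\sum_r\pi(u)_{sr}\psi_r$ for $u\in U$, and put $\delta=(\phi\otimes\pi)\circ\Delta$. This is an algebra homomorphism on $U^\le$. For $b\in\Ui$, the matrix $\delta(b)$ has entries in $\Ui$ by (C1), and \eqref{exchange} becomes
\begin{equation}\label{Psi}
\Psi\,b=\delta(b)\,\Psi .
\end{equation}

\begin{lemma}\label{lem:diag}
For nonzero $b\in\Ui$, all entries of $\delta(b)-\diag\bigl(\sigma_{\xi_s}(b)\bigr)$ have degree less than $\deg b$.
\end{lemma}

\begin{proof}
We have $\delta(K_\mu)=\diag(\sigma_{\xi_s}K_\mu)$ for $\mu\in Q^\Theta$. By \eqref{coprod}, modulo entries of degree at most zero, $\delta(F_i)=\diag(\sigma_{\xi_s}f_i)$ and $\delta(G_i)=\diag(\sigma_{\xi_s}\bar f_i)$. By \eqref{Bform}, the entries of $\delta(B_i-F_i)$ then have degree less than $M$. So the claim holds for the generators of $\Ui$, and hence for the products in (C2).

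The top components \eqref{top} are linearly independent. The degree of a linear combination of these products is therefore the largest degree of its terms, and the claim follows for all $b$.
\end{proof}

\subsection{Recovering the coordinates}

The third main result is a statement of Gelfand--Kirillov type. For results of this kind on $U_q(\mathfrak{gl}_n)$ itself, see \cite{FH}.

\begin{theorem}\label{th:birational}
For every Satake diagram of finite type, the field of Casimirs $\ZZ$ is a finite extension of the center $\ZZ_0$ of $\Frac\Ui$, and multiplication gives an isomorphism
$$
\Frac\Ui\otimes_{\ZZ_0}\ZZ\ \cong\ \Frac\T .
$$
In particular, every Darboux coordinate is a rational function of the generators of $\Ui$ and the Casimirs.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:center}. The algebra $\K_0\otimes_{\ZZ_0}\ZZ$ is simple, so it embeds into $\F$. Its image $\K$ is a domain of finite dimension over $\K_0$, hence a skew field. We must show that $\K=\F$.

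Write the element \eqref{z} as $z=b_1^{-1}b_2$ with $b_1,b_2\in\Ui$. Since $z$ is central in $\F$, we have $\Psi z=\sigma(z)\Psi$, and $\sigma(z)\in\ZZ$. By \eqref{Psi}, $\delta(b_2)\Psi=\Psi b_1z=\sigma(z)\delta(b_1)\Psi$. Thus
\begin{equation}\label{linear}
\mathsf N\,\Psi=0,\qquad \mathsf N=\delta(b_2)-\sigma(z)\,\delta(b_1),
\end{equation}
and the matrix $\mathsf N$ has entries in $\K$.

By Lemma~\ref{lem:diag}, modulo entries of degree less than $\deg b_2$, this matrix is diagonal with the entries
$$
\sigma_{\xi_s}(b_1)\bigl(\sigma_{\xi_s}(z)-\sigma(z)\bigr).
$$
For $s\ne0$, the weight $\xi_s+\rho$ is a nonzero sum of simple roots, so $(\xi_s+\rho,\rho)>0$. By \eqref{z} and \eqref{sigmaC}, the leading terms of $\sigma_{\xi_s}(z)$ and $\sigma(z)$ do not cancel. The $s$th diagonal entry of $\mathsf N$ therefore has degree exactly $\deg b_2$.

Let $\mathsf N'$ be obtained from $\mathsf N$ by deleting the row and the column with index $0$. It annihilates no nonzero column over $\K$: in the row corresponding to a component of the largest degree, the diagonal term cannot cancel. So $\mathsf N'$ is invertible over $\K$, and \eqref{linear} implies that $\psi_s\in\K\psi_0$ for all $s$.

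Both $Y$ and $f_iY$ lie in $V\subset\K\psi_0$, whence $f_i\in\K$. By \eqref{birat}, $\K$ contains $\T_\bi$, and in particular all $g_j$. It then contains $\bar f_j=\phi(G_j)-g_j$ for $j\in X$, and hence $\T_\bj$. Since it also contains $K_\mu$ for $\mu\in Q^\Theta$, we conclude that $\K=\F$.
\end{proof}

As a consequence we obtain, in all types, the analogue of the conjecture in \cite[Sec.~9]{CS}.

\begin{corollary}\label{cor:braid}
The cluster transformations $\beta_i$ of Theorem~\ref{th:braid} satisfy the braid relations of $\g$ on the whole skew field $\F$.
\end{corollary}

\begin{proof}
By its definition, $\beta_i$ fixes the central monomials of $\bs_i$, and so it fixes $\ZZ$. On $\Ui$ it equals $\mathsf T_i$. The two sides of a braid relation thus agree on $\ZZ$ and on $\Ui$, which together generate $\F$.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

We have constructed Darboux coordinates for all quantum symmetric pairs of finite type and shown that the coideal subalgebra determines them up to a finite extension of its center. For split pairs we have also realized the braid-group action by mutations. Three questions are left open.

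The first concerns the non-split pairs. Theorems~\ref{th:embedding} and~\ref{th:birational} cover them, but Theorem~\ref{th:braid} does not. One would like to realize the relative braid-group symmetries of \cite{WZ} by mutations of a quiver on the torus $\T$.

The second concerns positivity. We proved it for the generators $B_i$ of the split algebras in the Feigin charts, whereas in \cite{CS} all entries of $\mathbb A$ are positive in the initial chart. We expect the $B_i$ to be positive in every chart. By Theorem~\ref{th:braid}, this would give the positivity of all their braid-group translates. We also expect the quiver of Definition~\ref{def:quiver} for $\mathfrak{sl}_n$ to be mutation equivalent to the $\mathcal A_n$-quiver, but have checked this only for $n=3$.

The third is to identify the extension $\ZZ/\ZZ_0$ and to characterize $\Ui$ among the universally Laurent elements. The results of \cite{Sh,Ch} suggest that it consists of the invariants of a finite reflection group.

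\end{document}
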